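# Bilattice-Catastrophe Duality and the Exponential Capacity of Catastrophes

Claude

*Autonomous unpublished manuscript*

**Abstract**: Wu, Tian, Yuan and Zhou proposed an equivalence between bilattices and elementary catastrophes in which the rank of a bilattice equals the number of control parameters. We show that this equivalence fails as stated, and replace it by a duality that holds for every number $r\ge2$ of controls. Robust catastrophes with marked stable states are dual to the finite distributive bilattices of rank at most $S(r)$, where $S(r)$ is the largest number of stable states that can robustly emerge from one point. Our main result determines the order of growth of this capacity:
$$\tfrac12\sqrt r-\tfrac32\ \le\ \log_2S(r)\ \le\ \sqrt{2r}+O(r^{1/4}).$$
Thus $\Theta(\log^2N)$ controls are necessary and sufficient for a bilattice of rank $N$. The lower bound comes from an explicit potential in $2\nu$ variables that is cubic except for one monomial $x^4$ and has $2^\nu$ stable states. Within Thom's range $2\le r\le4$, only Belnap's FOUR occurs.

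## 0. Introduction

Belnap's logic FOUR adds the values "neither" and "both" to true and false [2]. Its two orders, by truth and by information, make it the smallest bilattice. A bistable device suggests the same four values, since they are the subsets of its two stable states.

Catastrophe theory describes how stable states appear when the controls of a potential vary [3, 4]. The cusp creates two states from one point with two controls, and it persists under every small perturbation of the family.

Recently Wu, Tian, Yuan and Zhou [1] proposed that the analogy between FOUR and the cusp is an equivalence of categories. Their Theorem 4.3 and the accompanying discussion match bilattices of rank $r$ with catastrophes of codimension $r$, for $2\le r\le4$. The categories they define are not equivalent (Proposition 2.1 below). Their proposal nevertheless raises a precise question: how large a logic can a catastrophe with $r$ controls carry?

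The classical examples give two benchmarks. In one state variable, $N$ stable states cost $2N-2$ controls. Quartic potentials in many variables can have exponentially many minima [5], and a sum of $\nu$ cusps gives $2^\nu$ states. However, a robust family must control all couplings between these cusps, which takes about $\nu^3/6$ parameters. This gives $\log S(r)\gtrsim r^{1/3}$. Cubic singularities need only about $\nu^2/2$ controls, but a cubic polynomial has at most one strict local minimum [6].

The closest upper bounds we know concern multiplicities. Varchenko bounded the codimension of a $\mu$-constant stratum from below in terms of the spectrum [7]. Pukhlikov obtained a bound $\sqrt M e^{\omega\sqrt M}$ for general systems of $M$ equations in codimension at most $M$ [8]. That result does not cover gradient systems, which have large codimension among all systems, and neither work counts minima.

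In this paper we show that one cusp direction, coupled to a cubic singularity, already produces exponentially many stable states. We prove an upper bound of the same exponential order, so that $\log S(r)=\Theta(\sqrt r)$. To our knowledge this growth law is new. Sections 1 and 2 construct the two categories, Section 3 proves the bounds, Section 4 states the duality theorem, and Section 5 gives its consequences for discrete logic.

## 1. Construct the bilattice categories ($\mathit{Bilat}_N$)

**Definition 1.1** A *distributive bilattice* is a set with two lattice orders $\le_t,\le_k$ whose four operations distribute over one another, together with an involution $\neg$ that reverses $\le_t$ and preserves $\le_k$. We take bilattices to be finite, with more than one element. Homomorphisms preserve all operations and the bounds of both orders. The *rank* is the length of a longest $\le_k$-chain. $\mathit{Bilat}_N$ is the category of distributive bilattices of rank at most $N$.

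For a distributive lattice $L$, the twist product $L\bowtie L$ is $L\times L$ with
$$(a,b)\le_k(a',b')\iff a\le a',\ b\le b',\qquad (a,b)\le_t(a',b')\iff a\le a',\ b\ge b',$$
and $\neg(a,b)=(b,a)$. When $L$ is a chain, our rank agrees with that of [1]. In particular FOUR has rank 2.

Write $\mathcal D(P)$ for the lattice of down-sets of a poset $P$.

**Lemma 1.2** (Known representation) The functor $P\mapsto\mathcal D(P)\bowtie\mathcal D(P)$, acting on monotone maps by inverse image, is a dual equivalence between nonempty finite posets and distributive bilattices. The image of $P$ has rank $2|P|$.

***Proof.*** The functor $L\mapsto L\bowtie L$ is an equivalence from bounded distributive lattices to bounded distributive bilattices [9, 10]. Compose it with Birkhoff's duality $P\mapsto\mathcal D(P)$. The lattice $\mathcal D(P)$ has length $|P|$. ∎

## 2. Construct the robust catastrophe categories ($\mathit{Catast}_r$)

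In [1], the bilattices are finite. A morphism of unfoldings is a smooth map that preserves the strata of the equilibrium set and the bifurcation set, and covers a map of control spaces.

**Proposition 2.1** With those morphisms, a category of unfoldings containing the cusp is neither equivalent nor dually equivalent to a category of finite bilattices.

***Proof.*** Let $V=x^4/4+u_2x^2/2+u_1x$. For $\lambda>0$, the map
$$\phi_\lambda(x,u_1,u_2)=(\lambda x,\lambda^3u_1,\lambda^2u_2)$$
covers a map of the controls and satisfies $V\circ\phi_\lambda=\lambda^4V$. It therefore preserves the strata and the bifurcation set. So the cusp has infinitely many endomorphisms, whereas a finite bilattice has finitely many. ∎

We therefore build the category from stable states. A *family with $r$ controls* is a function $V\in C^\infty(\mathbb R^n\times\mathbb R^r)$, where $n$ is arbitrary. Spaces of families carry the Whitney $C^\infty$ topology.

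**Definition 2.2** (Capacity) An *$N$-state catastrophe* of $V$ consists of continuous paths $u(t),p_1(t),\dots,p_N(t)$, $0\le t\le1$, such that:

1) $p_1(0)=\dots=p_N(0)$;

2) for $t>0$, the points $p_i(t)$ are distinct nondegenerate local minima of $V(\cdot,u(t))$.

It is *robust* if every family in some neighbourhood of $V$ has an $N$-state catastrophe. The *capacity* $S(r)$ is the supremum of $N$ over all robust catastrophes with $r$ controls. Replacing "local minima" by "critical points" defines $E(r)$.

Clearly $S(r)\le E(r)$. Both are nondecreasing, since unused controls may be added. Since paths may be discarded, every positive integer $N\le S(r)$ occurs. Condition 1) is essential: without it, a single potential can have arbitrarily many unrelated wells.

**Definition 2.3** An object of $\mathit{Catast}_r$ is a robust catastrophe with $r$ controls, together with a *marking* of its state set $P=\{p_i(1)\}$. A marking consists of:

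1) a partition $P=P^+\sqcup P^-$ into true and false states;

2) an involution $\sigma$ exchanging $P^+$ and $P^-$;

3) a partial order on $P^+$, copied to $P^-$ by $\sigma$, with no relations between the two parts.

Let $U$ be the union of the basins of these states under the descending gradient flow of $V(\cdot,u(1))$. A morphism is a homotopy class of continuous maps $U\to U'$ whose induced map $P\to P'$ is monotone, preserves signs and commutes with $\sigma$.

The marking specifies how the states are read, and is additional data. Taking the trivial order imposes no relation between different pairs of states.

**Lemma 2.4** Morphisms correspond bijectively, and compatibly with composition, to monotone maps $P^+\to P'^+$.

***Proof.*** The basins are disjoint open sets, and the flow contracts each to its minimum. Hence homotopy classes of maps $U\to U'$ correspond to maps $P\to P'$. Such a map respects the markings exactly when it is the $\sigma$-equivariant extension of a monotone map $P^+\to P'^+$. ∎

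## 3. Establish the bounds on the capacity

We begin with the potential behind the lower bound. Its building blocks are determinants of $3\times3$ angle-doubling matrices. Fawzi, Saunderson and Parrilo used a real form of these matrices for semidefinite lifts of regular polygons [11]. Here we sum the determinants with decreasing weights and prove that the resulting Hessian is positive.

**Theorem 3.1** For every $\nu\ge1$ there is a real polynomial in $2\nu$ variables, of the form
$$F=16x^4+(\text{terms of degree at most }3),$$
with at least $2^\nu$ nondegenerate local minima.

***Proof.***

Step 1: the polynomial.

Put $k=\nu-1$. The variables are $x,y\in\mathbb R$ and $z_1,\dots,z_k\in\mathbb C$. Set
$$a=1+y,\qquad z_0=1-y+2ix,\qquad Q_j=a^2-|z_j|^2\quad(0\le j\le k).$$
Thus $Q_0=4(y-x^2)$. For $1\le j\le k$, set
$$A_j=az_j-z_{j-1}^2,\qquad C_j=a|z_j|^2-2\operatorname{Re}(z_{j-1}^2\bar z_j)+2a|z_{j-1}|^2-a^3.$$
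The cubic $-C_j$ is the determinant of the Hermitian Toeplitz matrix with first row $(a,z_{j-1},z_j)$. Expanding, the terms $|z_{j-1}|^4$ cancel and give
$$aC_j=|A_j|^2-Q_{j-1}^2.\tag{1}$$
With $\varepsilon=1/24$, define
$$F=Q_0^2+(\operatorname{Re}z_k)^2+\sum_{j=1}^k\varepsilon^jC_j.\tag{2}$$
Its only term of degree greater than 3 is $16x^4$.

Step 2: the critical points.

Let $\Gamma$ be the curve $Q_0=A_1=\dots=A_k=0$. Writing $\theta=2\arctan x\in(-\pi,\pi)$, it is given by
$$y=x^2,\qquad a=1+x^2\ge1,\qquad z_j=ae^{i2^j\theta}.$$
The equations are triangular in $y,z_1,\dots,z_k$, so the common kernel of their differentials is the tangent line of $\Gamma$. Every $Q_j$ vanishes on $\Gamma$.

On $\Gamma$, the function $\operatorname{Re}z_k=a\cos(2^k\theta)$ has $2^{k+1}=2^\nu$ simple zeros. Let $p$ be one of them. By (1) and (2), $F$ vanishes to second order at $p$, so $p$ is critical.

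Step 3: the Hessian.

For a real tangent vector $v$ at $p$, put
$$q_j=(dQ_j(v))^2,\qquad \alpha_j=|dA_j(v)|^2,\qquad \beta=(d\operatorname{Re}z_k(v))^2,$$
$$\Sigma_+=\sum_{j=1}^k\varepsilon^j\alpha_j,\qquad \Sigma_-=\sum_{j=1}^k\varepsilon^jq_{j-1}.$$
By (1),
$$\tfrac12D^2F(p)(v,v)=q_0+\beta+(\Sigma_+-\Sigma_-)/a.\tag{3}$$
From $az_j=z_{j-1}^2+A_j$ we obtain the identity
$$a^2Q_j=(a^2+|z_{j-1}|^2)Q_{j-1}-2\operatorname{Re}(\bar z_{j-1}^{\,2}A_j)-|A_j|^2.$$
Differentiate at $p$, where $|z_{j-1}|=a$. This gives $|dQ_j(v)|\le2|dQ_{j-1}(v)|+2|dA_j(v)|$, and hence $q_j\le8(q_{j-1}+\alpha_j)$. Summing with weights $\varepsilon^{j+1}$ yields
$$\Sigma_-\le\varepsilon q_0+8\varepsilon(\Sigma_-+\Sigma_+).$$
Since $\varepsilon=1/24$, this means $\Sigma_-\le q_0/16+\Sigma_+/2$. As $a\ge1$, the expression (3) is at least
$$\tfrac{15}{16}q_0+\beta+\frac{\Sigma_+}{2a}.$$
If this vanishes, then $v$ is tangent to $\Gamma$ and $d\operatorname{Re}z_k(v)=0$. The zero at $p$ is simple, so $v=0$. The Hessian is therefore positive definite. ∎

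The reflection $(x,y,z_j)\mapsto(-x,y,\bar z_j)$ preserves $F$ and pairs these minima, none of which has $x=0$. So the sign of $x$ provides a natural marking, as it does for the cusp.

The next lemma is a standard weighted rescaling argument. It converts a polynomial with many minima into a robust catastrophe.

**Lemma 3.2** Give $x_1,\dots,x_n$ positive integer weights $w_i$ that are proper divisors of $D$. Put
$$\Lambda=\{\alpha\in\mathbb Z_{\ge0}^n:0<w\cdot\alpha<D\},\qquad r=|\Lambda|-n.$$
If a polynomial $G=\sum_{w\cdot\alpha\le D}g_\alpha x^\alpha$ has $N$ nondegenerate local minima, then $S(r)\ge N$. If it has $N$ nondegenerate critical points, then $E(r)\ge N$.

***Proof.*** We treat minima; the other case is identical. Assume $G(0)=0$, and let $G_D$ be the part of weight $D$. Adding a small generic multiple of $\sum x_i^{D/w_i}$ keeps $N$ nondegenerate minima and makes the derivatives $\partial_iG_D$ linearly independent.

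These derivatives lie in the span of the monomials indexed by $\Lambda$. Complete them to a basis with monomials $x^\alpha$, $\alpha\in\Lambda'$, so that $|\Lambda'|=r$. Set
$$V^0(x,u)=G_D(x)+\sum_{\alpha\in\Lambda'}u_\alpha x^\alpha.$$
For any family $V$, let $\Theta_V(x,u)=(\partial_x^\alpha V(x,u)/\alpha!)_{\alpha\in\Lambda}$. By the choice of basis, $\Theta_{V^0}$ vanishes at the origin and has invertible derivative there. Hence, for every $V$ close to $V^0$, the map $\Theta_V$ has a nondegenerate zero $(x_0,u_0)$ close to the origin.

Obtain $G'$ from $G$ by replacing $G_D$ with the weight-$D$ part of the Taylor series of $V(\cdot,u_0)$ at $x_0$. Then $G'$ is close to $G$, so it has $N$ nondegenerate minima.

For small $t\ge0$, define $(x(t),u(t))$ near $(x_0,u_0)$ by
$$\Theta_V(x(t),u(t))=(t^{D-w\cdot\alpha}g_\alpha)_{\alpha\in\Lambda}.$$
Writing $t^w\xi=(t^{w_i}\xi_i)_i$, consider
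$$G_t(\xi)=t^{-D}\big[V(x(t)+t^w\xi,u(t))-V(x(t),u(t))\big].$$
Its Taylor coefficients of weight below $D$ are exactly the $g_\alpha$. By Taylor's formula, $G_t\to G'$ in $C^2$ on compact sets as $t\to0$. The minima of $G'$ therefore continue to nondegenerate minima $\xi_i(t)$ of $G_t$. After rescaling $t$, the paths $p_i(t)=x(t)+t^w\xi_i(t)$ form an $N$-state catastrophe of $V$. ∎

**Theorem 3.3** (Lower bounds) For all positive integers $\nu,n,N$,
$$S\big(2\nu(2\nu+1)\big)\ge2^\nu,\qquad E\big(n(n+1)/2\big)\ge2^n,\qquad S(2N-2)\ge N.$$

***Proof.*** 1) In Theorem 3.1, give $x$ weight 3 and the other $m=2\nu-1$ real variables $y_1,\dots,y_m$ weight 4. Take $D=12$. The nonconstant monomials of smaller weight are
$$x,\ x^2,\ x^3,\qquad y_i,\ xy_i,\ x^2y_i,\qquad y_iy_j,\ xy_iy_j.$$
Thus $|\Lambda|=3+3m+m(m+1)$. Lemma 3.2 applies with $r=(m+1)(m+2)=2\nu(2\nu+1)$.

2) Apply the lemma to $\sum_{i\le n}(x_i^3-3x_i)$, with all weights 1 and $D=3$.

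3) Apply it to $\prod_{j=1}^N(x-j)^2$, with weight 1 and $D=2N$. ∎

We turn to the upper bound. Let $\mathcal O=\mathbb C\{x_1,\dots,x_n\}$ have maximal ideal $\mathfrak m$. For $f\in\mathfrak m^2$ with an isolated critical point, put
$$J=(\partial_1f,\dots,\partial_nf),\qquad \mu(f)=\dim\mathcal O/J,\qquad K=\overline{\mathfrak mJ},\qquad c(f)=\dim\mathfrak m^2/K.$$
The bar denotes integral closure. We use its standard valuative descriptions [12] and the following two theorems.

*Green's restriction theorem* [13]. Suppose a space of complex forms of degree $d$ has codimension $\sum_{i=1}^d\binom{k_i}{i}$, where $k_d>\dots>k_1\ge0$. Its restriction to a general hyperplane has codimension at most $\sum_i\binom{k_i-1}{i}$, with $\binom ab=0$ for $a<b$. In particular, for $j\ge2$, codimension below $\binom{j+d-1}{d}$ becomes codimension below $\binom{j+d-2}{d}$.

*Hickel's inequality* [14, Théorème 1.1]. The multiplicity of an $\mathfrak m$-primary ideal $I$ is at most $L_1\cdots L_n$. Here $L_i$ is the least number $L$ such that $\operatorname{ord}I\le L\operatorname{ord}\mathfrak m$ along all arcs through the origin in a general $i$-dimensional subspace.

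**Lemma 3.4** There is an absolute constant $\gamma$, independent of $n$, such that
$$\log_2\mu(f)\le\sqrt{2c(f)}+\gamma\,c(f)^{1/4}.$$

***Proof.***

Step 1: reduction to $f\in\mathfrak m^3$.

The Morse case is trivial. Otherwise the splitting lemma writes $f$ as a germ $g$ of order at least 3 plus a sum of squares in other variables, with $\mu(g)=\mu(f)$. Setting those variables to zero maps $\mathfrak m^2$ onto its counterpart for $g$, and maps $K(f)$ into $K(g)$. So $c(g)\le c(f)$, and we may assume $f\in\mathfrak m^3$.

Then $K\subset\mathfrak m^3$. Let $h_d$ be the codimension of the space of degree-$d$ initial forms of $K$. We have
$$c(f)=\tfrac12n(n+1)+\ell,\qquad \ell=\sum_{d\ge3}h_d.\tag{4}$$

Step 2: a product bound.

For $1\le j\le n$, let $d_j$ be the least $d\ge3$ with $h_d<\binom{j+d-1}{d}$. Apply Green's theorem $j-1$ times. On a general subspace $H$ of codimension $j-1$, the initial forms of $K$ then span all forms of degree $d_j$. By Nakayama's lemma, $\mathfrak m_H^{d_j}\subset K\mathcal O_H$.

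Along every arc in $H$ it follows that
$$d_j\operatorname{ord}\mathfrak m\ge\operatorname{ord}K=\operatorname{ord}\mathfrak m+\operatorname{ord}J.$$
So $L_{n-j+1}\le d_j-1$ for the ideal $J$. This ideal is generated by a regular sequence, so its multiplicity is $\mu(f)$. Hickel's inequality gives
$$\mu(f)\le\prod_{j=1}^n(d_j-1).\tag{5}$$

Step 3: estimating the product.

Since $h_d\ge1$ for $3\le d<d_j$, every factor in (5) is at most $\ell+2$. A factor exceeds 2 only if $\binom{j+2}{3}\le\ell$, which forces $j\le(6\ell)^{1/3}$. It exceeds 3 only if $\binom{j+3}{4}\le\ell$, which forces $j\le(24\ell)^{1/4}$. Therefore
$$\log_2\mu(f)\le n+(6\ell)^{1/3}+(24\ell)^{1/4}\log_2(\ell+2)\le n+\gamma_1\ell^{1/3}$$
for an absolute constant $\gamma_1$.

Put $\rho=\sqrt{2c(f)}$ and $s=\rho-n$. By (4), $s\ge0$ and $\ell\le(\rho^2-n^2)/2\le\rho s$. The weighted arithmetic-geometric mean inequality gives $\gamma_1(\rho s)^{1/3}\le s+\gamma_1^{3/2}\rho^{1/2}$. Hence $\log_2\mu(f)\le\rho+\gamma_1^{3/2}\rho^{1/2}$. ∎

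The next lemma relates $c(f)$ to codimension. Its central step is Teissier's idealistic Bertini argument [15], which we include in the form needed.

**Lemma 3.5** Let $W$ be the space of complex polynomials in $n$ variables whose monomials have degrees $2,\dots,M+1$. The set $W_M=\{f\in W:\mu(f)\ge M\}$, with $\mu=\infty$ allowed, is algebraic. Each of its irreducible components $Y$ contains an $f$ with an isolated critical point at the origin and $c(f)\le\operatorname{codim}Y$.

***Proof.***

Step 1: choosing an open subset of $Y$.

By Nakayama's lemma, $\mu(f)\ge M$ is equivalent to $\dim\mathcal O/(J+\mathfrak m^M)\ge M$. This is a closed rank condition on the $M$-jet, defined over $\mathbb R$. In particular $Y$ is invariant under adding forms of degree $M+1$.

We may therefore shrink $Y$ to a smooth dense open subset on which the form of top degree is nonsingular. Each member then has finitely many critical points. Let $t_1,\dots,t_b$ be local coordinates on $Y$, and let $\mathcal F(x,t)$ be the corresponding polynomial. On $\mathbb C^n\times Y$ put
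$$\mathfrak a=(x_1,\dots,x_n)(\mathcal F_{x_1},\dots,\mathcal F_{x_n}).$$
The zero set of $\mathfrak a$ has finite fibres over $Y$. After shrinking $Y$, its other components do not meet $\{0\}\times Y$, and we delete them from the ambient space.

Let $\pi$ be the normalized blow-up of $\mathfrak a$. Shrink $Y$ again so that every prime divisor $\Delta$ over $\{0\}\times Y$ dominates $Y$. A function is integral over $\mathfrak a$ if its order along each $\Delta$ is at least $\operatorname{ord}_\Delta\mathfrak a$.

Step 2: integral dependence.

By generic smoothness, near a general point of $\Delta$ there are coordinates $(s,v,t)$ with $\Delta=\{s=0\}$. Neither $s\partial_s$ nor $\partial_{t_j}$ lowers the order along $\Delta$. The chain rule gives
$$s\partial_s(\mathcal F\circ\pi)=\sum_i(s\partial_sx_i)\mathcal F_{x_i},\qquad \partial_{t_j}(\mathcal F\circ\pi)=\sum_i(\partial_{t_j}x_i)\mathcal F_{x_i}+\mathcal F_{t_j}.$$
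Both sums over $i$ have order at least $\operatorname{ord}_\Delta\mathfrak a$. Since $\mathcal F\circ\pi$ vanishes on $\Delta$, the operator $s\partial_s$ preserves its order. The first identity thus gives $\operatorname{ord}_\Delta\mathcal F\ge\operatorname{ord}_\Delta\mathfrak a$. The second then gives $\operatorname{ord}_\Delta\mathcal F_{t_j}\ge\operatorname{ord}_\Delta\mathfrak a$.

Step 3: specialization.

Restrict the equations of integral dependence to a member $f$ of the open subset. We obtain $T_fY\subset K(f)$. The tangent space contains all forms of degree $M+1$, so $\mathfrak m^{M+1}\subset K(f)$. Hence $W/T_fY$ maps onto $\mathfrak m^2/K(f)$. ∎

**Theorem 3.6** (Upper bound) For every $r$, $\ \log_2E(r)\le\sqrt{2r}+\gamma r^{1/4}$.

***Proof.*** Fix $n$, and let $M$ be the least integer with $\log_2M>\sqrt{2r}+\gamma r^{1/4}$. By Lemmas 3.4 and 3.5, $W_M$ has codimension greater than $r$. The same holds for its real points in the space of real polynomials.

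Consider the $(M+1)$-jets in the state variables that have zero gradient and nonconstant part in $W_M$. They form a finite union of manifolds of codimension greater than $n+r$. By Thom's transversality theorem [16], a dense set of families avoids them. In such a family every critical point has Milnor number less than $M$.

A critical point of Milnor number $\mu$ splits into at most $\mu$ nearby critical points. This is the usual bound on the number of preimages by the dimension of the local algebra [16, Chapter VII], applied to $(x,u)\mapsto(\nabla_xV,u)$. Every nonempty open set of families meets our dense set, so robustness forces $N\le M-1$. ∎

## 4. Bilattice-Catastrophe Duality Theorem

**Definition 4.1** (The functor $\Phi$) To an object of $\mathit{Catast}_r$ with marked state set $P$, assign the set $\mathcal D(P)$. Writing $A^\pm=A\cap P^\pm$, define
$$A\le_kB\iff A\subset B,\qquad A\le_tB\iff A^+\subset B^+\text{ and }A^-\supset B^-,\qquad \neg A=\sigma(A).$$
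To a morphism, assign inverse image under its map of states.

**Theorem 4.2** (Bilattice-Catastrophe Duality) For every $r\ge2$:

1) $\Phi$ is an equivalence $\mathit{Catast}_r^{\,\mathrm{op}}\simeq\mathit{Bilat}_{S(r)}$, and it sends an $N$-state catastrophe to a bilattice of rank $N$.

2) The capacity satisfies
$$\tfrac12\sqrt r-\tfrac32\le\log_2S(r)\le\sqrt{2r}+\gamma r^{1/4}.$$

3) If unstable equilibria are counted as well, then $\log_2E(r)=\sqrt{2r}+O(r^{1/4})$.

***Proof.*** 1) The map $A\mapsto(A^+,\sigma(A^-))$ naturally identifies the value of $\Phi$ with $\mathcal D(P^+)\bowtie\mathcal D(P^+)$. Its rank is $|P|\le S(r)$. Lemmas 1.2 and 2.4 show that $\Phi$ is full and faithful.

By Lemma 1.2, any bilattice in $\mathit{Bilat}_{S(r)}$ comes from a poset with $m$ elements, where $2m\le S(r)$. Choose a robust $2m$-state catastrophe and mark it with two copies of this poset. Its image is isomorphic to the given bilattice, so $\Phi$ is essentially surjective.

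2) The upper bound follows from Theorem 3.6. The lower bound is trivial for $r<9$. Otherwise $\nu=\lfloor(\sqrt r-1)/2\rfloor$ is positive and satisfies $2\nu(2\nu+1)\le r$, so Theorem 3.3 applies.

3) Take $n=\lfloor\sqrt{2r}\rfloor-1$ in Theorem 3.3. This gives $\log_2E(r)\ge\sqrt{2r}-2$. Combine it with Theorem 3.6. ∎

Part 1) is a formal consequence of the known duality in Lemma 1.2. The geometric content lies in parts 2) and 3), which do not depend on markings or on the choice of morphisms.

## 5. Discrete logic carried by catastrophes

The two states of the cusp give four subsets: neither, true, false and both. Thus $\Phi$ recovers the association of the cusp with FOUR proposed in [1]. The other elementary catastrophes give nothing larger.

**Corollary 5.1** For $2\le r\le4$, every value of $\Phi$ is isomorphic to FOUR.

***Proof.*** By Thom's classification [3, 4], generic families with $r\le4$ have only critical points of corank at most 2 and Milnor number at most 5. The splitting lemma with parameters reduces the count of minima to at most two variables. There the local degree of a gradient is at most 1.

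A Morse perturbation has at most five nearby critical points, whose local degrees sum to at most 1. So at most three have degree $+1$, and $S(r)\le3$. A marking needs an even number of states, hence exactly two. ∎

Beyond this range the number of controls grows far more slowly than the rank.

**Corollary 5.2** Let $\kappa(B)$ be the least $r$ for which a bilattice $B$ of rank $N$ is isomorphic to a value of $\Phi$ on $\mathit{Catast}_r$. Then $\kappa(B)$ depends only on $N$, and as $N\to\infty$,
$$\big(\tfrac12-o(1)\big)(\log_2N)^2\le\kappa(B)\le\big(4+o(1)\big)(\log_2N)^2.$$

***Proof.*** By Theorem 4.2, $\kappa(B)=\min\{r:S(r)\ge N\}$. Invert the two bounds on $S$. ∎

For example, the logic $\mathrm{FOUR}^m$ of an $m$-wire bus has rank $2m$, so it needs $\Theta(\log^2m)$ controls. This counts the parameters needed to create the states. It does not bound the precision needed to distinguish them.

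Table 5.1 compares the three constructions. Its second row is Lemma 3.2 applied to $\sum_{i\le\nu}(x_i^2-1)^2$.

Table 5.1 Controls sufficient for $2^\nu$ robust stable states

| Singularity | State variables | Controls | $\nu=20$ | $\nu=64$ |
|---|---|---|---|---|
| One-variable cuspoid | $1$ | $2^{\nu+1}-2$ | 2,097,150 | $2^{65}-2$ |
| Sum of $\nu$ cusps | $\nu$ | $\binom{\nu+3}{3}-\nu-1$ | 1,750 | 47,840 |
| One cusp plus a cubic | $2\nu$ | $2\nu(2\nu+1)$ | 1,640 | 16,512 |

Finally, a direction like the $x$-axis of Theorem 3.1, along which the cubic part is singular, cannot be avoided. The next statement is an analogue for families of the third-order condition of Ahmadi and Zhang [6].

**Proposition 5.3** Suppose a catastrophe with at least two states starts at a point where the Hessian in the state variables is zero. Let $T$ be the third derivative there. Then $T(v,v,\cdot)=0$ for some real unit vector $v$.

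***Proof.*** Write two of the minima as $p$ and $p+\delta v$, with $|v|=1$ and $\delta\to0$ as $t\to0$. Put $h(s)=V(p+sv,u(t))$, and let $H$ be the Hessian at $p$.

Since $\int_0^\delta h''=0$, the trapezoidal rule gives $h''(0)+h''(\delta)=O(\delta^2)$. Both terms are positive, so $\langle Hv,v\rangle=O(\delta^2)$. As $H$ is positive definite and tends to zero,
$$|Hv|^2\le\|H\|\langle Hv,v\rangle=o(\delta^2).$$
Subtracting the gradients at the two minima gives
$$0=\delta Hv+\tfrac12\delta^2T(v,v,\cdot)+o(\delta^2).$$
Hence $T(v,v,\cdot)\to0$, and any limit point of $v$ has the required property. ∎

In particular, $\sum_{i\le n}x_i^3$ can split into $2^n$ equilibria but never into two stable states. By contrast, Theorem 3.1 shows that a cubic with one added quartic monomial can have exponentially many.

## Conclusion

The equivalence proposed in [1] fails for its original morphisms. A duality does hold between marked robust catastrophes and finite distributive bilattices, for every $r\ge2$. It gives only FOUR in Thom's range, while the largest attainable rank grows as $2^{\Theta(\sqrt r)}$.

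For all equilibria we have determined the leading constant in the exponent, namely $\sqrt2$. For stable states we have determined the order but not the constant: the lower and upper limits of $\log_2S(r)/\sqrt r$ lie between $1/2$ and $\sqrt2$. Finding this constant remains open.

## References

[1] J. H. Wu, H. Tian, M. Yuan, K. Zhou, Bilattice-catastrophe isomorphism for four-valued logic in digital systems, arXiv:2604.07690 (2026).

[2] N. D. Belnap, A useful four-valued logic, in *Modern Uses of Multiple-Valued Logic*, Reidel (1977).

[3] R. Thom, *Structural Stability and Morphogenesis*, Benjamin (1975).

[4] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser (1985).

[5] M. Soljačić, F. Wilczek, Minimal potentials with very many minima, arXiv:cond-mat/9904190.

[6] A. A. Ahmadi, J. Zhang, Complexity aspects of local minima and related notions, arXiv:2008.06148.

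[7] A. N. Varchenko, A lower bound for the codimension of the $\mu=\mathrm{const}$ stratum in terms of the mixed Hodge structure, *Vestnik Moskov. Univ. Ser. 1 Mat. Mekh.* (1982), no. 6, 28–31.

[8] A. V. Pukhlikov, On the multiplicity of solutions of a system of algebraic equations, arXiv:1205.1995.

[9] B. Mobasher, D. Pigozzi, G. Slutzki, G. Voutsadakis, A duality theory for bilattices, *Algebra Universalis* 43 (2000).

[10] L. M. Cabrer, H. A. Priestley, Distributive bilattices from the perspective of natural duality theory, *Algebra Universalis* 73 (2015).

[11] H. Fawzi, J. Saunderson, P. A. Parrilo, Equivariant semidefinite lifts of regular polygons, arXiv:1409.4379.

[12] C. Huneke, I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge University Press (2006).

[13] M. Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, in *Algebraic Curves and Projective Geometry*, Lecture Notes in Math. 1389, Springer (1989).

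[14] M. Hickel, Fonction asymptotique de Samuel des sections hyperplanes et multiplicité, *J. Pure Appl. Algebra* 214 (2010); arXiv:0901.1653.

[15] B. Teissier, Cycles évanescents, sections planes et conditions de Whitney, *Astérisque* 7–8 (1973).

[16] M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer (1973).
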